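\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\pmaj}{\mathsf{pmaj}}
\newcommand{\lev}{\mathsf{level}}
\newcommand{\del}{\mathsf{delay}}
\newcommand{\hk}{\mathsf{hk}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\SR}{\mathsf{SortRec}}
\newcommand{\PLD}{\mathsf{PLD}}
\newcommand{\CT}{\operatorname{CT}}

\title{Sandpiles for the rational shuffle theorem and the Delta theorem}
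\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the sandpile formula for $\langle\nabla e_n,e_\mu h_\nu\rangle$ in two directions. With fractional edge weights we obtain a formula for the rational shuffle theorem in every $m\times n$ rectangle, and more generally under every line with integral horizontal intercept. With \emph{mute} vertices, which absorb sand but give none, we obtain a formula for $\Delta_{h_l}\Delta_{e_k}e_n$. As a consequence we prove the $\pmaj$ version of the extended Delta conjecture, due to D'Adderio, Iraci and Vanden Wyngaerd.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{shuffle theorem} \cite{CM} expands $\nabla e_n$ as a sum over labelled Dyck paths, weighted by $(\dinv,\area)$. It has two main extensions. The first changes the diagonal: the \emph{rational shuffle theorem}, conjectured in \cite{BGLX} and proved in \cite{Mel}, treats the $m\times n$ rectangle, and \cite{BHMPSa} treats paths under any line. The second changes the operator: the \emph{extended Delta theorem}, conjectured in \cite{HRW} and proved in \cite{BHMPSb} (see also \cite{DM} for $l=0$), expands $\Delta_{h_l}\Delta'_{e_{k-1}}e_n$.

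\medskip

Much less is known about the other bistatistic for $\nabla e_n$, the pair $(\area,\pmaj)$ of Loehr and Remmel \cite{LR}. D'Adderio, Dukes, Iraci, Lazar, Le Borgne and Vanden Wyngaerd \cite{DDILLV} translated it into the \emph{sandpile model}, and obtained
\begin{equation}\label{eq:source}
\langle\nabla e_n,e_\mu h_\nu\rangle=\sum_{\kappa\in\SR(\mu;\nu)}q^{\lev(\kappa)}t^{\del(\kappa)},
\end{equation}
a sum over sorted recurrent configurations. D'Adderio and Sgubin \cite{DS} recently extended \eqref{eq:source} to $\nabla^ke_n$, that is, to rectangles with $m=kn$.

\medskip

We extend \eqref{eq:source} in both directions. Throughout, $\mu,\nu$ are compositions with $|\mu|+|\nu|=n\geq1$. Our first result concerns a complete graph $K_n^{m,\rho}$ in which the edges away from the sink have weight $\rho$. We write $S_{m,n}^\rho$ for the symmetric function attached in \cite{BHMPSa} to the line of slope $1/\rho$ through $(m,n)$. For $\rho=m/n$ it is the function $e_{m,n}\cdot1$ of the rational shuffle theorem, and $S^k_{kn,n}=\nabla^ke_n$.

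\begin{theorem}\label{thm:rat}
For all $m,n\geq1$, coprime or not, and every rational $\rho$ with $\frac{m}{n+1}<\rho\leq\frac mn$,
\[\langle S_{m,n}^\rho,e_\mu h_\nu\rangle=\sum_{c\in\SR(K_n^{m,\rho};\mu;\nu)}q^{\lev(c)}t^{\del(c)}.\]
\end{theorem}

For $m=kn$ and $\rho=k$ our $\del$ agrees with those of \cite{DDILLV,DS} (Proposition~\ref{prop:integer}). Our second result concerns a directed graph $K_N^A$ in which only the sink and the vertices of $A\subseteq[N]$ give sand to the others. Here both statistics are read off the toppling algorithm of \cite{DDILLV}.

\begin{theorem}\label{thm:delta}
For all $l\geq0$ and $0\leq k\leq n$,
\[\langle\Delta_{h_l}\Delta_{e_k}e_n,e_\mu h_\nu\rangle=\sum_{\substack{A\subseteq[n+l]\\|A|=k+l}}\ \sum_{c\in\SR(K_{n+l}^A;\mu;\nu)}q^{\lev(c)}t^{\del(c)}.\]
\end{theorem}

The case $l=0$, $k=n$ is \eqref{eq:source}. Translating into paths, we obtain the formula conjectured by D'Adderio, Iraci and Vanden Wyngaerd in \cite[Chapter~2]{DIV}. To our knowledge it was open even for $l=0$.

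\begin{corollary}\label{cor:pmaj}
For all $l\geq0$ and $1\leq k\leq n$,
\[\Delta_{h_l}\Delta'_{e_{k-1}}e_n=\sum_{P\in\PLD(l,n)^{*n-k}}q^{\area(P)}t^{\pmaj(P)}x^P.\]
\end{corollary}

Theorem~\ref{thm:rat} is deduced from \cite{BHMPSa} by a bijection. When $\rho=m/n$ with $m,n$ coprime, this is, up to conventions, the map of Gorsky, Mazin and Vazirani \cite{GMV}. McCammond, Thomas and Williams \cite{MTW} inverted it by means of the fixed point of an action of words on $\mathbb R^m$; see also \cite{Nel}. We use their action. Without coprimality its fixed points are not unique even up to translation, and we show that the right one is the least non-negative one. Least solutions play a similar role in the inversion of the unlabelled sweep map \cite{TW}, and our iteration is modelled on Loynes' scheme for queues \cite{Loy}. Bijections for integral $\rho$ go back to \cite{LR}, and a chip-firing model for rational parking functions appears in \cite{BLW}.

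The proof of Theorem~\ref{thm:delta} is algebraic. We write the sandpile sum as the trace of an operator, in a basis of ``factorial'' nonsymmetric Hall--Littlewood polynomials. In the monomial basis, the same trace is a constant term that was evaluated in \cite{BHMPSb}. The undeformed polynomials and their Cauchy kernel are the main tools of \cite{BHMPSa,BHMPSb}, and inhomogeneous deformations of them occur in the theory of vertex models \cite{BW}.

Two natural goals remain out of reach. We have no sandpile formula for the lines of \cite{BHMPSa} with non-integral horizontal intercept, and no common generalization of the two theorems.

\medskip

Section~\ref{sec:comb} recalls the two results that we rely on. Sections~\ref{sec:graphs} and~\ref{sec:algo} define the graphs and the statistics. Theorem~\ref{thm:rat} is proved in Section~\ref{sec:bij}. Section~\ref{sec:trace} contains the trace formula, from which Theorem~\ref{thm:delta} and Corollary~\ref{cor:pmaj} are derived in Section~\ref{sec:mute}.

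\section{Combinatorics of the rational shuffle and Delta theorems}\label{sec:comb}

We write $\N=\{0,1,\dots\}$, and $\chi(\cdot)$ is $1$ or $0$ according as a statement is true or false.

Fix $m,n,\rho$ as in Theorem~\ref{thm:rat}. Let $Q$ be the denominator of $\rho$, set $\sigma=m-n\rho\in[0,\rho)$, and fix an irrational $0<\epsilon<1/(mQ)$. The \emph{height} and the \emph{perturbed height} of a lattice point are
\[\eta(x,y)=\sigma+\rho y-x,\qquad\tilde\eta(x,y)=\eta(x,y)-\epsilon x.\]
Distinct lattice points have distinct perturbed heights. Set $\delta=\sum_{y=0}^{n-1}\lfloor\sigma+\rho y\rfloor$.

\begin{definition}
A \emph{labelled path} $P$ goes from $(0,0)$ to $(m,n)$ by north and east steps, through points with $\eta\geq0$. Its north steps carry positive integers, strictly increasing up each column; \emph{column $i$} is the part of $P$ on $x=i-1$, for $i\in[m]$. We call $P$ \emph{standard} if its labels are $1,\dots,n$. The monomial $x^P$ is the product of the $x_a$ over the labels $a$.

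The \emph{area} of $P$ is the sum of $\lfloor\eta\rfloor$ over the bottoms of its north steps. Each step covers an interval of perturbed heights. Let $\hk(P)$ be the number of pairs formed by an east step and a later north step whose intervals overlap. Let $\inv(P)$ be the number of pairs of north steps, with bottoms at perturbed heights $r<r'<r+\rho$, in which the label at $r$ is at least the label at $r'$. Set $\dinv=\hk-\inv$.
\end{definition}

Let $b_i$ be the number of $y\in\{0,\dots,n-1\}$ with $\lfloor\sigma+\rho y\rfloor=i-1$. We define $S^\rho_{m,n}=D_{b_1,\dots,b_{m+1}}\cdot1$, where $D_{\mathbf b}$ is the Negut operator as in \cite{BHMPSa}.

\begin{theorem}[{\cite[Theorem~5.5.1]{BHMPSa}}]\label{thm:line}
We have $S^\rho_{m,n}=\sum_Pq^{\dinv(P)}t^{\area(P)}x^P$, summed over labelled paths.
\end{theorem}

To match the notation of \cite{BHMPSa}, reflect the picture in a horizontal line and take the intercepts $m$ and $m(1+\epsilon)/\rho$. Then $\hk$ is their $\mathrm{dinv}_p$, and the sum of $q^{-\inv}x^P$ over the labellings of a path is their $\omega\mathcal G(X;q^{-1})$.

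We turn to the Delta theorem. The operators $\Delta_f$ and $\Delta'_f$ multiply the modified Macdonald polynomial $\widetilde H_\lambda$ by $f[B_\lambda]$ and $f[B_\lambda-1]$. Thus $\Delta_{e_k}=\Delta'_{e_k}+\Delta'_{e_{k-1}}$, with $\Delta'_{e_{-1}}=0$, and $\Delta'_{e_n}e_n=0$.

\begin{definition}
An element $P$ of $\PLD(l,n)^{*j}$ is a Dyck path of size $N=n+l$ with north steps labelled in $\N$, strictly increasing up each column. There are exactly $l$ zeros, none in the first column, and they do not contribute to $x^P$. Moreover, $j$ \emph{rises} (north steps preceded by a north step) are decorated. The \emph{area} counts the whole squares between $P$ and the diagonal in the undecorated rows.

The \emph{parking word} $p_1\cdots p_N$ is built from an initially empty multiset. At stage $i$, add the labels of column $i$, then remove one label $p_i$: the largest one that is at most $p_{i-1}$ if there is any, and the largest one otherwise (or if $i=1$). We set $\pmaj(P)=\mathsf{maj}(p_N\cdots p_1)$.
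\end{definition}

Rational functions of $z=(z_1,\dots,z_d)$ are expanded as Laurent series in $z_2/z_1,\dots,z_d/z_{d-1},1/z_d$, and $\CT$ is the constant term in $z$. Set
\[\Omega_d=\prod_{i<j\leq d}\frac{1-z_j/z_i}{1-qz_j/z_i},\qquad\Gamma_d=\frac{\prod_{i+1<j\leq d}(1-qtz_j/z_i)}{\prod_{i<j\leq d}(1-tz_j/z_i)}.\]

\begin{theorem}[{\cite[Theorem~4.4.1 and Remark~4.4.2]{BHMPSb}}]\label{thm:ct}
For $l\leq d\leq n+l+1$ and $|\nu|=n$,
\[\langle\Delta_{h_l}\Delta'_{e_{d-l-1}}e_n,h_\nu\rangle=\CT\,\frac{e_\nu(z)\,e_l(z_2,\dots,z_d)}{\prod_{i=1}^d(z_i-1)}\,\Omega_d\Gamma_d.\]
\end{theorem}

In \cite{BHMPSb} it is shown, for $l<d\leq n+l$, that $\omega\Delta_{h_l}\Delta'_{e_{d-l-1}}e_n$ involves only Schur functions with at most $d$ rows. In $d$ variables, it is the polynomial part of the Weyl symmetrization of
\[x_1\cdots x_d\;h_{n+l-d}(x)\,e_l(x_2^{-1},\dots,x_d^{-1})\,\frac{\prod_{i+1<j}(1-qtx_i/x_j)}{\prod_{i<j}(1-qx_i/x_j)(1-tx_i/x_j)}.\]
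The coefficient of $s_\lambda$ in the Weyl symmetrization of $g$ is $\CT\,s_\lambda(x^{-1})g\prod_{i<j}(1-x_i/x_j)$. Putting $z_i=1/x_i$ gives the form above. For $d=l$ and $d=n+l+1$ both sides vanish.

\section{Sandpiles on weighted complete graphs}\label{sec:graphs}

Take the vertices $0,1,\dots,N$, with sink $0$, and weights $w_0\geq1$ and $w_1,\dots,w_N\geq0$. When $u$ \emph{topples}, every non-sink vertex $v\neq u$ receives $w_u$ grains. A non-sink vertex $v$ is \emph{unstable} if it holds at least $\deg(v)=\sum_{u\neq v}w_u$ grains, and it loses that amount when it topples. We use two families.
\begin{itemize}
\item $K_n^{m,\rho}$ has $N=n$, $w_0=1+\sigma$ and $w_v=\rho$ for $v\in[n]$. Clearing denominators turns it into an ordinary multigraph.
\item $K_N^A$ has $w_0=1$ and $w_v=\chi(v\in A)$ for $v\in[N]$. Vertices in $A$ are \emph{active}, and the other non-sink vertices are \emph{mute}.
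\end{itemize}
We consider the stable configurations in which each $v\in[N]$ lacks a whole number $c_v+1$ of grains to become unstable. We identify such a configuration with the word $c\in\N^N$.

\begin{definition}
The configuration $c$ is \emph{recurrent} if, after the sink has toppled, the other vertices can topple once each in some order, each being unstable at its turn.
\end{definition}

On $K_n^{m,\rho}$ this means that the increasing rearrangement of $c$ satisfies
\begin{equation}\label{eq:park}
c_{(y+1)}\leq\sigma+\rho y\qquad(0\leq y<n).
\end{equation}
Placing the label $v$ in column $c_v+1$ shows that these words are equinumerous with the standard paths. On $K_N^A$ it means that the subword $c|_A$ satisfies \eqref{eq:park} with $\sigma=0$, $\rho=1$, and that $c_v\leq|A|$ for all mute $v$.

\begin{definition}
Let $N=n+l$, with $l=0$ for the first family. Cut $[N]$ into consecutive intervals of sizes $l,\nu_1,\nu_2,\dots,\mu_{\ell(\mu)},\dots,\mu_1$. We say that $c$ is \emph{sorted} if it is positive and strictly decreasing on $[l]$, strictly decreasing on each $\nu$-interval, and weakly increasing on each $\mu$-interval. The sorted recurrent configurations of $G$ form the set $\SR(G;\mu;\nu)$.
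\end{definition}

For $l=0$ and $A=[n]$ these are the configurations of \cite{DDILLV}, via $c_v=n-1-\widetilde\kappa(v)$ in the notation of \cite[Section~6]{DDILLV}.

\begin{remark}\label{rem:super}
It suffices to prove Theorems~\ref{thm:rat} and~\ref{thm:delta} for $\mu=\varnothing$ and all $\nu$. Indeed, $e_j=\sum_\lambda(-1)^{j-\ell(\lambda)}h_\lambda$, summed over the compositions of $j$. The condition that $c$ be weakly increasing on an interval of size $j$ is $\prod_v(1-\chi(c_v>c_{v+1}))$. It expands with the same signs into the conditions that $c$ be strictly decreasing on subintervals of sizes $\lambda$.
\end{remark}

\section{The toppling algorithms and the $\del$ statistic}\label{sec:algo}

Let $c$ be recurrent. The first algorithm is that of \cite{DDILLV}.

\medskip\noindent\textbf{Algorithm 1.} Topple the sink. In each of the rounds $0,1,2,\dots$, visit $N,N-1,\dots,1$ in this order, and topple the visited vertex if it is unstable and has not toppled yet.

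\begin{definition}
Let $r_v$ be the round in which $v$ topples, and $o_v$ the amount of sand left on $v$ just afterwards. We set $\lev(c)=\sum_v\lfloor o_v\rfloor$. On $K_N^A$ we set $\del(c)=\sum_vr_v$.
\end{definition}

On $K_n^{m,\rho}$, if $y$ non-sink vertices topple before $v$, then $o_v=\sigma+\rho y-c_v$. Hence
\begin{equation}\label{eq:level}
\lev(c)=\delta-\sum_vc_v,
\end{equation}
which is the usual level when $m=n$ and $\rho=1$.

\begin{example}
On $K_3^{\{1,3\}}$ take $c=011$. The vertex $1$ topples in round $0$, and then $3$ and $2$ topple in round $1$. Only $2$ has a grain left, so the weight is $qt^2$. Summing over the ten pairs $(A,c)$ with $|A|=2$ and $c$ recurrent and weakly increasing gives
\[q^3+q^2t+qt^2+t^3+q^2+2qt+t^2+q+t=\langle\Delta_{e_2}e_3,e_3\rangle.\]
\end{example}

\begin{remark}\label{rem:verify}
To check that given numbers $\tau_v\in\N$ are the rounds $r_v$, suppose that every $u$ topples in round $\tau_u$. By induction on the visits, it is enough to show that each $v$ is then unstable at its visit in round $\tau_v$, and stable at its visit in round $\tau_v-1$ if $\tau_v\geq1$.
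\end{remark}

On $K_n^{m,\rho}$ vertices topple at fractional times. A \emph{timetable} is a weakly increasing vector $\xi\in(\frac1Q\mathbb Z)^m$. Let $L_j^\theta$ be the operation of adding $\theta$ to the entry $\xi_{j+1}$ and sorting. A \emph{pass} is the map
\[\Psi_c(\xi)=L_{c_n}^\rho\cdots L_{c_1}^\rho L_0^\sigma(\xi)-(1,\dots,1).\]
We call the application of $L^\rho_{c_v}$ \emph{step $v$}.

\medskip\noindent\textbf{Algorithm 2.} Start from $\xi=0$, and replace $\xi$ by the entrywise maximum $\max(\Psi_c(\xi),0)$ until it no longer changes.

\begin{definition}
The \emph{toppling time} $\tau_v$ is the entry to which $\rho$ is added at step $v$ of the last pass. On $K_n^{m,\rho}$ we set $\del(c)=\sum_v\lfloor\tau_v\rfloor$.
\end{definition}

Termination is proved in the next section. One should think of a timetable as the delivery times of $m$ grains, as seen from $v$. This vertex topples at the time of grain number $c_v+1$, and then pours sand for $\rho$ units of time. The vertex $v+1$ is visited before $v$ and sees this sand one round later, so a delivery at time $\tau_v$ is traded for one at time $\tau_v+\rho$. The algorithm finds the earliest consistent timetable.

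\begin{example}\label{ex:rat}
Let $m=3$, $n=4$, $\rho=3/4$ and $c=0011$. The successive values of $4\xi$ are $000$, $022$, $024$, $034$, $035$, $045$, and the last one is fixed. We get $4\tau=(0,3,5,6)$, so $\del(c)=2$. The weakly increasing recurrent words $0000$, $0001$, $0002$, $0011$, $0012$ have weights $q^3$, $q^2t$, $qt$, $qt^2$, $t^3$. Their sum is the $(3,4)$-Catalan polynomial.
\end{example}

\section{Bijection with labelled paths}\label{sec:bij}

Let $P$ be a standard path. Put a \emph{particle} $i$ at the bottom of column $i$, for each $i\in[m]$. For $v=1,\dots,n$, at step $v$, move a particle up the north step labelled $v$. This is possible because labels increase up the columns. We rank particles by perturbed height. Thus they are ranked by height, and among those of equal height a larger index is lower.

Let $c_v$ be the number of particles lower than the one about to move at step $v$, and set $c(P)=c_1\cdots c_n$. For instance, the path $NNNENEE$ with labels $1,2,4$ and $3$ gives the word of Example~\ref{ex:rat}.

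\begin{lemma}\label{lem:least}
The word $c=c(P)$ is recurrent, and Algorithm~2 stops on it. The timetables in the last pass list the heights of the particles. In particular, $\tau_v$ is the height of the bottom of the north step labelled $v$.
\end{lemma}

\begin{proof}
Let $\xi$ list the heights of the endpoints of the $m$ east steps. Its smallest entry is $\eta(m,n)=0$, so $L_0^\sigma(\xi)$ lists the initial heights of the particles. By the definition of $c$, step $v$ of the pass imitates step $v$ of the particles. These finish at the starting points of the east steps, so $\Psi_c(\xi)=\xi$.

For $j\in[m]$, the sum of the $j$ smallest entries is unchanged by $L_i^\theta$ if $i\geq j$, and grows by at most $\theta$ otherwise. Hence $j\leq\sigma+\rho\,\#\{v:c_v<j\}$. Taking $j=c_{(y+1)}$ gives \eqref{eq:park}.

The maps $L_i^\theta$ and $\Psi_c$ preserve the entrywise order and commute with adding a constant. Also, $\Psi_c$ preserves the sum of the entries, since $\sigma+n\rho=m$. So a timetable that is comparable with its image under $\Psi_c$ is fixed. In particular, the maximum of two fixed timetables is fixed. The iterates of Algorithm~2 increase and are bounded by $\xi$. They therefore stabilize at some $\xi'$ with $0\leq\xi'\leq\xi$ and $\Psi_c(\xi')\leq\xi'$, so $\xi'$ is fixed. We must show that $\xi'=\xi$.

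Suppose not. Then $\xi''=\max(\xi',\xi-1/Q)$ is fixed, non-negative and different from $\xi$. Run the pass on $\xi$ and $\xi''$ together. At every stage, corresponding entries differ by $0$ or $1/Q$. \emph{Mark} the particles whose rank is that of a differing entry; their number is constant and positive. Lowering the marked particles by $1/Q$ produces the second timetable. Any marking with this property has the same number of marks at each height. Ours puts them on the lowest-ranked particles of each height, that is, on the largest indices. So it maximizes the sum $\Sigma$ of the marked indices among all such markings.

At step $v$ the same rank moves in both timetables, so the old marks still have the above property. Hence $\Sigma$ does not decrease. Now go from the end of a pass to the start of the next one, by subtracting $1$ and applying $L_0^\sigma$. For $i<m$, particle $i$ becomes particle $i+1$. Particle $m$ is the lowest one and drops to height $0$, so it is unmarked because $\xi''\geq0$; it becomes particle $1$. Thus $\Sigma$ strictly increases. This is impossible, as both timetables are back where they started.
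\end{proof}

\begin{proposition}\label{prop:bij}
The map $P\mapsto c(P)$ is a bijection from standard paths to recurrent configurations of $K_n^{m,\rho}$, and $\del(c(P))=\area(P)$.
\end{proposition}

\begin{proof}
The last claim follows from Lemma~\ref{lem:least}. The two sets have the same size, so it is enough to recover $P$ from $c$. By the lemma, $c$ determines the multiset of heights at every stage. So it determines $\tau_v$, and the number
\[j_v=\#\{\text{heights}\leq\tau_v\text{ before step }v\}-c_v-1\]
of particles at height $\tau_v$ with smaller index than the moving one.

Suppose that the motions of the particles $1,\dots,i-1$ are known. Particle $i$ starts at height $\sigma$ if $i=1$, and otherwise one unit below the final height of particle $i-1$. It moves at step $v$ exactly when its height is $\tau_v$ and $j_v$ of the known particles are at that height. This determines its motion, and hence $P$ by induction.
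\end{proof}

The next argument is a version of the known proofs that the sweep map sends $\dinv$ to $\area$ \cite{LW,GX}.

\begin{proposition}\label{prop:dinv}
We have $\lev(c(P))=\dinv(P)$.
\end{proposition}

\begin{proof}
Let $\tilde\tau_v$ be the perturbed height of the bottom of the north step $v$. Call an east step \emph{below} or \emph{above} a north step if its whole interval is. Among the pairs formed by an east step and a north step, let $B_1$ count those with the east step earlier and below, $B_2$ those with it later and below, and $U$ those with it earlier and above.

A particle counted by $c_v$ either finishes lower than $\tilde\tau_v$, at the start of an east step below $v$, or passes $\tilde\tau_v$ at some step $u>v$. The second case corresponds to $\tilde\tau_u<\tilde\tau_v<\tilde\tau_u+\rho$. So $\sum_vc_v=B_1+B_2+\inv(P)$. Counting the pairs with the east step earlier gives $\delta-\area(P)=\hk(P)+B_1+U$. By \eqref{eq:level}, it remains to prove that $B_2=\area(P)+U$.

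Let $X$ be the number of triples $(v,u,j)$ with $u$ later than $v$ on the path, $j\geq1$, and
\[0<\tilde\tau_v-\tilde\tau_u-j(1+\epsilon)<\rho.\]
An east step later than $v$ is below $v$ if and only if it crosses one of the values $\tilde\tau_v-j(1+\epsilon)$ with $j\geq1$, and then it crosses just one. The part of $P$ after $v$ starts above these values and ends at its minimum, $-m\epsilon$. Exactly $\lfloor\tau_v\rfloor$ of the values exceed $-m\epsilon$. Each of those is crossed once more by east steps than by north steps, and the others are not crossed. Hence $B_2=\area(P)+X$.

Likewise, an east step earlier than $u$ is above $u$ if and only if it crosses one of the values $\tilde\tau_u+\rho+j(1+\epsilon)$ with $j\geq1$. Since $\sigma<\rho$, the part of $P$ before $u$ starts and ends below these values. So it crosses each of them equally often by east and by north steps, and $U=X$.
\end{proof}

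\begin{proof}[Proof of Theorem~\ref{thm:rat}]
By Remark~\ref{rem:super} we may take $\mu=\varnothing$, so the left side is the coefficient of $x^\nu$ in Theorem~\ref{thm:line}. Standardize a path with $x^P=x^\nu$ by numbering equal labels in order of decreasing perturbed height. This preserves $\area$ and $\dinv$. It is a bijection onto the standard paths for which $\tilde\tau_v$ decreases on each $\nu$-interval.

Just after step $v$, exactly $c_v$ particles are lower than $\tilde\tau_v$. So $\tilde\tau_{v+1}<\tilde\tau_v$ if and only if $c_{v+1}<c_v$. Propositions~\ref{prop:bij} and~\ref{prop:dinv} finish the proof.
\end{proof}

For $\rho=k\in\N$, the \emph{slow} version of Algorithm~1 lets a toppled non-sink vertex give one grain to every other non-sink vertex at each of $k$ consecutive visits, beginning with the one at which it topples. For $k=1$ this is Algorithm~1 itself. In general, the sum of its toppling rounds is the $\pmaj$ defined in \cite{DS} of the path with $v$ in column $c_v+1$, which corresponds to the delay of that paper.

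\begin{proposition}\label{prop:integer}
If $m=kn$ and $\rho=k$, then $\tau_v$ is the round in which $v$ topples in the slow algorithm.
\end{proposition}

\begin{proof}
Write $c=c(P)$. All heights are integers, and $P$ crosses each unit interval of heights equally often in both directions. So the initial heights of the particles are the $\tau_u+j$, with $u\in[n]$ and $0\leq j<k$. Just before step $v$ they are the $\tau_u+j+\chi(u<v)$. Let $M(r)$ count those that are at most $r$.

Suppose that every $u$ topples in round $\tau_u$. Counting the grain from the sink, $v$ has received $M(\tau_v)>c_v$ grains at its visit in round $\tau_v$, so it is unstable. If $\tau_v\geq1$, it has received $M(\tau_v-1)+1$ grains one round earlier. At any time, the height of particle $i+1$ is at least that of particle $i$ minus $1$, and particle $m$ has height at most $1$. Applying this just after step $v$, we find a particle at height $\tau_v$ with larger index than the one that moved. Hence $c_v\geq M(\tau_v-1)+1$, and $v$ was stable. We conclude as in Remark~\ref{rem:verify}.
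\end{proof}

\section{A trace formula}\label{sec:trace}

Let $R=\mathbb Q(q)[t]$, and let $s_i$ exchange $z_i$ and $z_{i+1}$. The Demazure--Lusztig operators
\[T_ig=qg+\frac{z_i-qz_{i+1}}{z_i-z_{i+1}}\,(s_ig-g)\]
satisfy the braid relations, preserve degrees, and act on polynomials in $z$ as well as on power series in $z_1^{-1},\dots,z_d^{-1}$. The operator $T_i$ commutes with multiplication by $s_i$-invariant functions, and $T_i1=q$, $T_iz_{i+1}=z_i$.

Put $\phi_r(z)=(z-1)(z-t)\cdots(z-t^{r-1})$. For weakly increasing $\gamma\in\N^d$, set $F_\gamma=\prod_i\phi_{\gamma_i}(z_i)$. For general $\gamma$, apply to this product the operator $T_w$, where $w$ is the shortest permutation producing $\gamma$ from its increasing rearrangement. As usual for a parabolic module,
\begin{equation}\label{eq:hecke}
T_iF_\gamma=F_{s_i\gamma}\ \text{ if }\gamma_i<\gamma_{i+1},\qquad T_iF_\gamma=qF_\gamma\ \text{ if }\gamma_i=\gamma_{i+1}.
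\end{equation}
The top homogeneous part of $F_\gamma$ has coefficients in $\mathbb Z[q]$ and equals $z^\gamma$ at $q=1$. So for every $M$, the $F_\gamma$ with $|\gamma|<M$ form an $R$-basis of the polynomials of degree less than $M$. We write $[F_\gamma]g$ for the coefficients of $g$ in this basis. Note that $F_{(0,a)}=F_a(z_2,\dots,z_d)$ for $a\in\N^{d-1}$.

\begin{definition}\label{def:steps}
View $\gamma$ as a \emph{state} of $d$ particles, with particle $i$ at height $\gamma_i$, ranked by the lexicographic order on $(\gamma_i,i)$. A \emph{step with letter $c$} selects the particle $i$ that has exactly $c$ lower particles. Let
\[\alpha=\#\{j>i:\gamma_j=\gamma_i\},\qquad\beta=\#\{j<i:\gamma_j=\gamma_i+1\}.\]
An \emph{active} step adds $1$ to $\gamma_i$ and has weight $q^\beta$. A \emph{mute} step changes nothing and has weight $t^{\gamma_i}q^\alpha$.
\end{definition}

\begin{lemma}[Pieri rule]\label{lem:pieri}
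We have $e_j(z)F_\gamma=\sum\mathrm{wt}\cdot F_{\gamma'}$. The sum is over the sequences of $j$ steps from $\gamma$ with strictly decreasing letters, $\mathrm{wt}$ is the product of their weights, and $\gamma'$ is the final state.
\end{lemma}

\begin{proof}
Such a sequence selects $j$ distinct particles, from the highest to the lowest. Grouping by the set $S$ of raised particles, the lemma becomes
\begin{equation}\label{eq:pieri}
F_\gamma\prod_i(1+\zeta z_i)=\sum_{S\subseteq[d]}\zeta^{|S|}q^{\beta(\gamma,S)}\prod_{i\notin S}(1+\zeta t^{\gamma_i}q^{\alpha_i})\;F_{\gamma+1_S},
\end{equation}
where $\alpha_i=\#\{j>i:j\notin S,\ \gamma_j=\gamma_i\}$, and $\beta(\gamma,S)$ counts the pairs $j<i$ with $j\notin S$, $i\in S$ and $\gamma_j=\gamma_i+1$.

First let $\gamma$ be weakly increasing, so that $\beta(\gamma,S)=0$. We claim that
\[F_{\gamma+1_S}=F_\gamma\prod_{i\in S}(z_i-t^{\gamma_i}q^{\alpha_i}).\]
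This is the definition when $S$ is a final segment of each run of equal entries. It is preserved when an element of $S$ moves one place to the left inside its run, by \eqref{eq:hecke} and $T_i(z_{i+1}-a)=z_i-qa$. Now expand the left side of \eqref{eq:pieri}, for $i=d,\dots,1$ in turn, using
\[1+\zeta z_i=\zeta(z_i-t^{\gamma_i}q^{\alpha_i})+(1+\zeta t^{\gamma_i}q^{\alpha_i}).\]
Since $\alpha_i$ depends only on the choices already made, this gives \eqref{eq:pieri}.

Next assume \eqref{eq:pieri} for some $\gamma$ with $\gamma_i<\gamma_{i+1}$, and apply $T_i$. We compare the term $S$ for $\gamma$ with the term $s_iS$ for $s_i\gamma$. The products over unraised particles agree. If $i\in S$, $i+1\notin S$ and $\gamma_{i+1}=\gamma_i+1$, then $T_i$ contributes a factor $q$, and $\beta$ grows by $1$. In every other case $T_iF_{\gamma+1_S}=F_{s_i(\gamma+1_S)}$, and $\beta$ is unchanged. So \eqref{eq:pieri} holds for $s_i\gamma$, and by induction for all states.
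\end{proof}

Let $y=(y_1,\dots,y_{d-1})$. Define an $R$-linear map $\pi\colon R[z]\to R[y]$ by
\[\pi(g)=\CT\,\frac{g\,z_d}{\prod_{i=1}^d(z_i-1)}\,\Omega_d\,C,\qquad C=\frac{\prod_{i<j<d}(1-qy_j/z_i)}{\prod_{i\leq j<d}(1-y_j/z_i)}.\]
We write $a+1$ for $(a_1+1,\dots,a_{d-1}+1)$, and put $F'_a(y)=t^{|a|}F_a(y/t)\in R[y]$.

\begin{lemma}\label{lem:pi}
We have $\pi(F_{(a+1,0)})=F'_a$ for $a\in\N^{d-1}$, and $\pi(F_\gamma)=0$ for every $\gamma$ not of this form.
\end{lemma}

\begin{proof}
If $G$ has only non-negative powers of a variable $u$, then the constant term in $u$ of $G/(1-a/u)$ is $G|_{u=a}$. Applying this to $z_d$ gives
\begin{equation}\label{eq:pi}
\pi(g)=\CT\,\frac{g(z_1,\dots,z_{d-1},1)}{\prod_{i<d}(z_i-q)}\,\Omega_{d-1}C.
\end{equation}
Applying it to $z_{d-1},\dots,z_1$ in turn gives
\begin{equation}\label{eq:repro}
\CT\,f\,\Omega_{d-1}C=f(y)\qquad\text{for }f\in R[z_1,\dots,z_{d-1}],
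\end{equation}
because setting $z_j=y_j$ makes the factors of $\Omega_j$ involving $z_j$ cancel the remaining factors of $C$ involving $y_j$.

Let $\gamma'$ be obtained by sorting the first $d-1$ entries of $\gamma$ increasingly. Then $F_\gamma$ is obtained from $F_{\gamma'}$ by operators $T_i$ with $i\leq d-2$, which commute with setting $z_d=1$. There are three cases.

\underline{Case 1}: $\gamma_d>0$. The positive entries of $\gamma'$ form a final segment. So $F_{\gamma'}$ is divisible by $\prod_{\gamma'_i>0}(z_i-1)$, and $F_\gamma$ vanishes at $z_d=1$.

\underline{Case 2}: $\gamma_d=0$, and another entry is $0$. Then $F_{\gamma'}$ does not involve $z_1$. Each $T_i$ with $i\leq d-2$ is self-adjoint for the pairing $\CT\,fH\,\Omega_{d-1}$, because $(T_i-q)f\cdot\Omega_{d-1}$ equals $(s_if-f)$ times an $s_i$-invariant series. In \eqref{eq:pi}, move these operators onto $H=C/\prod_{i<d}(z_i-q)$. The result is still $(z_1\cdots z_{d-1})^{-1}$ times a power series in the $z_i^{-1}$. So only negative powers of $z_1$ occur, and the constant term is $0$.

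\underline{Case 3}: $\gamma=(a+1,0)$. Let $G_j$ be the basis element indexed by $a+1$ with a $0$ inserted in position $j$. Since $\phi_{r+1}(z)=(z-1)t^r\phi_r(z/t)$, we have
\[G_1=F'_a(z_2,\dots,z_d)\prod_{i>1}(z_i-1),\qquad G_{j+1}=T_jG_j,\]
and $G_j$ is divisible by $\prod_{i>j}(z_i-1)$. Let $\hat G_j=G_j(u_1,\dots,u_{j-1},1,u_j,\dots,u_{d-1})$. The formula for $T_j$ gives $\hat G_{j+1}=\frac{u_j-q}{u_j-1}\hat G_j$. Hence $\hat G_d=F'_a(u)\prod_i(u_i-q)$, and \eqref{eq:pi} and \eqref{eq:repro} conclude.
\end{proof}

\begin{proposition}\label{prop:trace}
For every $g\in R[z_1,\dots,z_d]$ we have, in $\mathbb Q(q)[[t]]$,
\[\sum_{a\in\N^{d-1}}t^{|a|}\,[F_{(a+1,0)}]\big(gF_{(0,a)}\big)=\CT\,\frac{g\,z_d}{\prod_{i=1}^d(z_i-1)}\,\Omega_d\Gamma_d.\]
\end{proposition}

\begin{proof}
Define an endomorphism $Y$ of $R[y]$ by
\[(Yf)(y)=\pi\big(g\cdot f(z_2,\dots,z_d)\big)(ty).\]
Modulo $t^M$, the image of $Y$ lies in the free module of polynomials of degree less than $M$. So the sum of the diagonal entries of $Y$ is congruent to its trace on that module, both in the basis $F_a$ and in the monomial basis. As $M$ is arbitrary, the two sums are equal.

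Since $F'_a(ty)=t^{|a|}F_a(y)$, Lemma~\ref{lem:pi} shows that the first sum is the left side. The second is
\[\sum_at^{|a|}\,[y^a]\,\pi\big(g\,z_2^{a_1}\cdots z_d^{a_{d-1}}\big).\]
This amounts to substituting $y_j=tz_{j+1}$ in $C$, which turns $C$ into $\Gamma_d$.
\end{proof}

\section{Mute vertices and the Delta theorem}\label{sec:mute}

Let $A\subseteq[N]$ and $d=|A|+1$. A word $c\in\{0,\dots,d-1\}^N$ defines a sequence of $N$ steps as in Definition~\ref{def:steps}: step $v$ has letter $c_v$, and it is active if and only if $v\in A$. Let $\mathrm{wt}$ be the product of the weights.

\begin{lemma}\label{lem:history}
There is an $a\in\N^{d-1}$ such that these steps take $(0,a)$ to $(a+1,0)$ if and only if $c$ is recurrent on $K_N^A$. In that case $a$ is unique, and $t^{|a|}\,\mathrm{wt}=q^{\lev(c)}t^{\del(c)}$.
\end{lemma}

\begin{proof}
Mute steps do not change the state, so the first claim concerns only $c|_A$. It is trivial for $d=1$. For $d>1$, use Section~\ref{sec:bij} with the parameters $(m,n,\rho)=(d,d-1,\frac d{d-1})$ and with labels in $A$. There $(d-1)\eta=d(y-x)+x$. So if we give a particle the height $y-x$, the ranking is that of Definition~\ref{def:steps}. The motions defined by standard paths are then exactly the sequences of active steps from a state $(0,a)$ to the state $(a+1,0)$. Condition \eqref{eq:park} reads $c_{(y+1)}\leq y$. Existence and uniqueness thus follow from Proposition~\ref{prop:bij}.

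Now let $\tau_v,\alpha_v,\beta_v$ be the values of $\gamma_i,\alpha,\beta$ at step $v$. Comparing the initial and final heights gives
\[\sum_{u\in A}(\zeta^{\tau_u+1}-\zeta^{\tau_u})=\sum_i(\zeta^{a_i+1}-\zeta^{a_i}),\]
so $a$ is a rearrangement of $(\tau_u)_{u\in A}$. Hence the heights just before step $v$ are $0$ and the numbers $\tau_u+\chi(u<v)$ for $u\in A$. Let $M(r)$ count those that are at most $r$. Then
\[M(\tau_v-1)\leq c_v=M(\tau_v)-\alpha_v-1.\]
At any time $\gamma_{i+1}\geq\gamma_i-1$ and $\gamma_d=0$. Applying this just after an active step $v$ shows that $\alpha_v\geq1$.

Suppose that every $u$ topples in round $\tau_u$. If $\tau_v\geq1$, then at its visit in round $\tau_v-1$ the vertex $v$ has received $M(\tau_v-1)\leq c_v$ grains, so it is stable. At its visit in round $\tau_v$ it has received $M(\tau_v)-\chi(v\in A)$ grains. This exceeds $c_v+1$ by $\alpha_v-\chi(v\in A)\geq0$. By Remark~\ref{rem:verify},
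\[r_v=\tau_v,\qquad o_v=\alpha_v-\chi(v\in A).\]

Finally, an active step changes the number of inversions of $\gamma$ by $\alpha_v-\beta_v$. The state $(a+1,0)$ has $d-1=|A|$ more inversions than $(0,a)$. So $\sum_{v\in A}\beta_v=\sum_{v\in A}o_v$. Together with $|a|=\sum_{v\in A}r_v$, this gives the weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
By Remark~\ref{rem:super} we may take $\mu=\varnothing$. Let $d=k+l+1$, and apply Proposition~\ref{prop:trace} to $g=e_\nu(z)\,e_l(z_2,\dots,z_d)$.

On the left side, first multiply $F_{(0,a)}=F_a(z_2,\dots,z_d)$ by $e_l(z_2,\dots,z_d)$, using Lemma~\ref{lem:pieri} in $d-1$ variables. Particle $1$ is the lowest one and contributes to no $\alpha$ or $\beta$. So we get the sequences of $l$ steps with strictly decreasing positive letters. Then multiply by $e_{\nu_1}(z),e_{\nu_2}(z),\dots$ in turn. We obtain the sum of $t^{|a|}\,\mathrm{wt}$ over the triples $(a,A,c)$ such that $c$ is sorted and the steps take $(0,a)$ to $(a+1,0)$. The total change of height forces $|A|=d-1=k+l$. By Lemma~\ref{lem:history}, this is the sandpile sum in the theorem.

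On the right side, write $\frac{z_d}{z_d-1}=\frac1{z_d-1}+1$. The first summand gives the constant term of Theorem~\ref{thm:ct} for $d$. The second involves only non-negative powers of $z_d$, so we may set $z_d=0$, and it gives the constant term for $d-1$. The total is
\[\langle\Delta_{h_l}(\Delta'_{e_k}+\Delta'_{e_{k-1}})e_n,h_\nu\rangle=\langle\Delta_{h_l}\Delta_{e_k}e_n,h_\nu\rangle.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pmaj}]
Fix a monomial with nonzero exponents $\nu_1,\nu_2,\dots$, in this order. Let $Z_k$ be its coefficient on the right side of the corollary, with $Z_{n+1}=0$. We show that $Z_k+Z_{k+1}$ is the sandpile sum of Theorem~\ref{thm:delta} for $\mu=\varnothing$. The corollary then follows by descending induction on $k$, as $\Delta'_{e_n}e_n=0$.

Standardize the labels to $[N]$, with $N=n+l$, numbering equal labels in decreasing order from left to right. By induction on the stages, the parking word removes equal labels from left to right, so $\pmaj$ is unchanged. Write $\col(v)$ for the column of $v$. We obtain the standard Dyck paths for which $\col$ is strictly decreasing on $[l]$ and on each $\nu$-interval, and larger than $1$ on $[l]$.

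Put $a'_i=\#\{v:\col(v)\leq i\}-i$, the area in column $i$. Call $i\in[N]$ a \emph{fall} if column $i+1$ has no labels; in particular $N$ is a fall, with $a'_N=0$. The path crosses each line $y-x=r\geq1$ as often by two north steps as by two east steps. So the areas in the rows of the rises form the same multiset as the $a'_i$ for the falls $i<N$. Therefore
\[Z_k+Z_{k+1}=\sum_{(P,J)}q^{\sum_{i\notin J}a'_i}\,t^{\pmaj(P)},\]
where $P$ is a standard path as above and $J$ is a set of $n-k$ falls.

Given $(P,J)$, with parking word $p$, set
\[A=\{p_i:i\notin J\},\qquad c_v=\#\{i<\col(v):i\notin J\}.\]
Then $|A|=k+l$. Since $\col(v)-1\notin J$, we have
\[\col(v)\leq i\iff c_v+1\leq1+\#\{i'<i:i'\notin J\}.\]
So, after the sink and $p_1,\dots,p_{i-1}$ have toppled, the unstable untoppled vertices are exactly the labels available at stage $i$. By induction, $c$ is recurrent and Algorithm~1 topples the vertices in the order $p$. Its rounds are the decreasing runs of $p$, so $\del(c)=\pmaj(P)$. For $v=p_j$ we have $o_v=\#\{i\notin J:\col(v)\leq i<j\}$, and summing over $v$ gives $\lev(c)=\sum_{i\notin J}a'_i$. The conditions on $\col$ say precisely that $c$ is sorted.

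Conversely, let $c$ be recurrent on $K_N^A$, with toppling order $p$. Set $J=\{i:p_i\notin A\}$. Place $v$ in column $1$ if $c_v=0$, and otherwise in column $i+1$, where $p_i$ is the $c_v$-th active letter of $p$. The column of $v$ is at most its position in $p$, so this is a Dyck path, and $J$ consists of falls. The same induction shows that its parking word is $p$. Hence the two constructions are mutually inverse.
\end{proof}

\end{document}
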